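\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\gen}{\mathfrak g}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Endpoint restriction to complex curves]{Endpoint Fourier restriction to complex curves with optimal dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

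\begin{abstract}
We prove the endpoint Fourier restriction estimate, with affine arclength measure, for the surfaces in $\R^{2d}$, $d\ge3$, given by arbitrary complex polynomial curves
\[ z\mapsto\gamma(z)=\big(P_1(z),\dots,P_d(z)\big). \]
If the degrees are at most $N$, the restriction operator maps $L^{p_d,1}$ to $L^{p_d}$, where $p_d=(d^2+d+2)/(d^2+d)$, with norm at most $C_dN^{1/p_d}$. The two Lorentz exponents and the power of $N$ are best possible.

The proof also gives the endpoint estimate for all complex algebraic curves, for complex monomial curves with real exponents, and for real polynomial and rational curves.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\gamma$ be a smooth curve in $\R^d$ with torsion $\tau=\det(\gamma',\dots,\gamma^{(d)})$. Put
\[ D=\frac{d^2+d}{2},\qquad Q=D+1,\qquad p_d=Q'=\frac QD, \]
and let $d\la=|\tau|^{1/D}dt$ be the affine arclength measure. The affine restriction problem asks for the estimates
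\begin{equation}\label{pq}
\|\widehat f\circ\gamma\|_{L^q(\la)}\le C\|f\|_{L^p},\qquad 1\le p<p_d,\quad q=p'/D,
\end{equation}
with a constant that is uniform over a large class of curves. They follow by interpolation from the endpoint estimate
\begin{equation}\label{end}
\|\widehat f\circ\gamma\|_{L^{p_d}(\la)}\le C\|f\|_{L^{p_d,1}}.
\end{equation}

Drury \cite{Dr} proved \eqref{pq} for nondegenerate curves, after work of Prestini \cite{Pr} and Christ \cite{Ch}. The estimate \eqref{end} is false for $d=2$ \cite{BCSS}. For $d\ge3$, Bak, Oberlin and Seeger proved it for nondegenerate curves \cite{BOS1}, and then for monomial curves and for polynomial curves of the simple type $(t,\dots,t^{d-1},P(t))$ \cite{BOS3}. For general polynomial curves, Stovall \cite{St} proved \eqref{pq} with a constant depending only on $d$, $p$ and the degree. A smaller range of $p$ had been obtained by Dendrinos and Wright \cite{DW}, and extended to rational curves in \cite{DFW}. The endpoint estimate for general polynomial curves is left as a problem in both \cite{BOS3} and \cite{St}.

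\medskip
{\sl Notation.} We assume $d\ge3$. Implied constants depend only on $d$, except in Section \ref{s-opt}. The field $\K$ is $\R$ or $\C$, $\kappa\in\{1,2\}$ is its real dimension, and $\mu$ is Lebesgue measure on $\K$. We write $|E|$ for the Lebesgue measure of a set. The Fourier transform on $\K^d$ is taken with the pairing $x\cdot\xi=\re\sum x_j\xi_j$. Restriction estimates are stated for Schwartz functions. A dyadic \emph{cube} is a half-open dyadic interval or square in $\K$. For $k\in\Z^d$ we put $|k|=\max|k_j|$.

\medskip
{\sl Complex curves.} A holomorphic curve $\gamma$ in $\C^d$ is a 2-dimensional surface in $\R^{2d}$. Its affine arclength measure is $d\la=|\tau|^{2/D}d\mu$, which does not depend on the holomorphic parameter. Bak and Ham showed that this weight is optimal, and proved the following.

\begin{theorem}[\cite{BH}]\label{t-BH}
The estimate \eqref{end} holds with $C=C(N)$ for the complex curves $(z,\dots,z^{d-1},z^N)$. When $d=3$ it also holds with $C=C(N)$ for the curves $(z,z^2,\phi(z))$, where $\phi$ is a polynomial of degree at most $N$.
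\end{theorem}

They asked for a version of the second statement in higher dimensions, and for a result on general complex monomial curves. Away from the endpoint, de Dios Pont obtained the complex analogue of Stovall's theorem. (See also Meade \cite{Me} for $d=3$.)

\begin{theorem}[\cite{dD}]\label{t-dD}
The estimates \eqref{pq} hold with $C=C(d,p,N)$ for all complex polynomial curves of degree at most $N$.
\end{theorem}

The constant in Theorem \ref{t-dD} comes from a compactness argument and is not explicit. Our main result contains both theorems and determines the growth of the constant.

\begin{theorem}\label{t-poly}
Let $d\ge3$ and $\gamma=(P_1,\dots,P_d)$, where the $P_j$ are complex polynomials of degree at most $N$. Then
\begin{equation}\label{main}
\Big(\int_\C|\widehat f(\gamma(z))|^{p_d}\,|\tau(z)|^{\frac4{d^2+d}}\,d\mu(z)\Big)^{1/p_d}\le C_d\,N^{1/p_d}\|f\|_{L^{p_d,1}(\R^{2d})}.
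\end{equation}
Moreover, \eqref{pq} holds with $C=C_{d,p}N^{1/q}$.
\end{theorem}

We show in Section \ref{s-opt} that neither Lorentz exponent in \eqref{main} can be improved for any curve with $\tau\not\equiv0$. This was expected in \cite{BH} but left open. Wright \cite{Wr} had shown that the range of $p$ is sharp for the complex moment curve.

Theorem \ref{t-poly} is a special case of a result on algebraic curves. Let the components of $\gamma$ be meromorphic on a compact Riemann surface. The \emph{degree} of $\gamma$ is the number of its poles, each counted with the largest order that it has in any component.

\begin{theorem}\label{t-alg}
Let $d\ge3$, and let $\gamma$ be a meromorphic curve of degree $N$ on a compact connected Riemann surface of genus $\gen$. Then \eqref{end} holds with $C=C_d(N+\gen)^{1/p_d}$, and \eqref{pq} holds with $C=C_{d,p}(N+\gen)^{1/q}$.
\end{theorem}

An irreducible algebraic curve of degree $N$ in $\C^d$ has genus less than $N^2$, so it satisfies \eqref{end} with $C=C_dN^{2/p_d}$. We do not know the best constant when $\gen$ is much larger than $N$. The next theorem answers the question on monomial curves.

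\begin{theorem}\label{t-mon}
Let $d\ge3$, $a_1,\dots,a_d\in\R$ and $\theta>0$. Let $\gamma(z)=(z^{a_1},\dots,z^{a_d})$ on the sector $|\arg z|<\theta$ of the Riemann surface of $\log z$. Then \eqref{end} holds with $C=C_d(1+\theta\max|a_j|)^{1/p_d}$.
\end{theorem}

{\sl Real curves.} For a real or complex curve put $L_{-1}=L_0=1$ and
\begin{equation}\label{hj}
L_j=\det\big(\gamma_i^{(m)}\big)_{1\le i,m\le j},\qquad h_j=\frac{L_jL_{j-2}}{L_{j-1}^2},\qquad \psi_j=\frac{h_j}{h_2},\qquad 1\le j\le d.
\end{equation}

\begin{theorem}\label{t-real}
Let $d\ge3$, and let $\gamma$ be a smooth curve in $\R^d$ defined on a union of $M$ open intervals. Suppose that on each interval the $L_j$ have no zeros and the $\psi_j$ are monotone. Then \eqref{end} holds with $C=C_dM^{1/p_d}$. In particular, it holds with $C=C_dN^{1/p_d}$ if the components of $\gamma$ are real polynomials or rational functions of degree at most $N$.
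\end{theorem}

This settles the problem from \cite{BOS3,St}. The monomial curves of \cite{BOS3} are covered with $M=1$.

\medskip
{\sl The dependence on the degree.} Let $N\ge d$ and $n=\lfloor N/d\rfloor$. For $\eta\ne0$ the complex curve $(z^n,z^{2n},\dots,z^{dn}+\eta z)$ is embedded. For $\eta=0$ it covers the moment curve $n$ times, which multiplies the affine arclength measure by $n$. Letting $\eta\to0$ and using Fatou's lemma, we see that the factors $N^{1/p_d}$ and $N^{1/q}$ in Theorem \ref{t-poly} cannot be reduced. In the real case one replaces $z^n$ by the Chebyshev polynomial of degree $n$. The choice $a_j=jn$ shows in the same way that the power in Theorem \ref{t-mon} is sharp.

\medskip
{\sl The dual estimate.} We work with the extension operator
\[ Ef(x)=\int e^{ix\cdot\gamma(t)}f(t)\,d\la(t), \]
for which \eqref{end} becomes $\|Ef\|_{L^{Q,\infty}}\le C\|f\|_{L^Q(\la)}$. The proofs in \cite{BOS1,BOS3,BH} use offspring curves and multilinear interpolation. We estimate the level sets of $Ef$ directly. On an arc close to a moment curve, a partition adapted to $f$ and to the level gives the weak type bound. It also shows that most of the level set is covered by translates of certain boxes. Arcs on which the $\psi_j$ have different sizes produce boxes with small overlap, so their contributions can be added without loss. It then remains to count how often a given set of sizes occurs along the curve.

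Several ingredients come from earlier work. The use of Plancherel's theorem on a $d$-fold product is due to Prestini and Christ. Summing nondegenerate pieces by means of an estimate that decays with their separation is the strategy of \cite{St}. The partition in Lemma \ref{l-part} is of the kind introduced by Birman and Solomyak \cite{BS}. Lemma \ref{l-alg} is a broad--narrow alternative in the spirit of \cite{BG,HL}, and its first case is a variant of a pointwise inequality of Gressman, Pierce, Roos and Yung \cite{GPRY}.

\medskip
{\sl Organization of this paper.} Section \ref{s-opt} treats the optimality of the Lorentz exponents. In Section \ref{s-jac} we define arcs and prove a Jacobian bound for them. Section \ref{s-level} describes the level sets for one arc, and Section \ref{s-box} bounds the overlap of the resulting boxes. The arcs are summed in Section \ref{s-sum}. Theorems \ref{t-poly} and \ref{t-alg} are proved in Section \ref{s-alg}, and Theorems \ref{t-mon} and \ref{t-real} in Section \ref{s-last}.

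\section{Optimality of the exponents}\label{s-opt}

In this section constants may depend on the curve and the exponents. We write $\gamma_\circ(s)=(s,s^2/2!,\dots,s^d/d!)$. The real analogue of the following result is in \cite{BOS1}.

\begin{proposition}
Let $\gamma$ be holomorphic on a domain $\Omega$, with $\tau\not\equiv0$, and let $0<r,s\le\infty$.

$(i)$ If $p_d\le p<\infty$ and $\|\widehat f\circ\gamma\|_{L^1(\Omega,\la)}\lc\|f\|_{L^{p,r}}$, then $p=p_d$ and $r\le1$.

$(ii)$ If $\|\widehat f\circ\gamma\|_{L^{p_d,s}(\Omega,\la)}\lc\|f\|_{L^{p_d,r}}$, then $s\ge p_d$.
\end{proposition}

\begin{proof}
Replace $\Omega$ by a small disc on which $|\tau|\approx1$. For a dyadic square $I\subset\frac12\Omega$ with center $z_I$ and side $\rho$, put
\[ A_I=\big(\rho\gamma'(z_I),\dots,\rho^d\gamma^{(d)}(z_I)\big),\qquad \gamma_I(u)=A_I^{-1}\big(\gamma(z_I+\rho u)-\gamma(z_I)\big). \]
As $\rho\to0$ we have $\gamma_I\to\gamma_\circ$ locally uniformly, and uniformly in $I$. If $\Omega$ is small, the first component of $\gamma_I(u)$ has modulus at least $|u|/2$ whenever $z_I+\rho u\in\Omega$. Given $\phi\in C_c^\infty(\C^d)$, define $f_I$ by $\widehat{f_I}(\xi)=\widehat\phi(A_I^{-1}(\xi-\gamma(z_I)))$. Then $|f_I(x)|\approx|I|^D|\phi(A_I^Tx)|$, so the support of $f_I$ has measure $O(|I|^{-D})$.

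$(i)$ We choose $\phi$ supported in $\{y_d\ne0\}$ with $\int\widehat\phi\circ\gamma_\circ\,d\mu=1$. To do so take $\phi(y)=\phi_1(y_1,\dots,y_{d-1})\phi_2(y_d)$ with $\widehat{\phi_1}\ge0$ and $\widehat{\phi_1}(0)>0$. The integral then equals $\int\phi_2\Theta\,d\mu$ for a continuous function $\Theta$ with $\Theta(0)>0$, so a suitable $\phi_2$ exists. Let $F_\rho$ be the sum of the $f_I$ over the squares of side $\rho$. By dominated convergence $\int_\Omega\widehat{f_I}\circ\gamma\,d\mu=|I|(1+o(1))$. Hence, for small $\rho$,
\begin{equation}\label{lower}
\re\int_\Omega\widehat{F_\rho}\circ\gamma\,d\mu\gc1.
\end{equation}

The supports of these $f_I$ have bounded overlap. Indeed, suppose $f_I(x)\neq0$ and put $\ell=\sum x_j\gamma_j$. Then $|\ell^{(j)}(z_I)|\lc\rho^{-j}$ for $1\le j\le d$, and $|\ell^{(d)}(z_I)|\approx\rho^{-d}\approx|x|$. Since $|\ell^{(d+1)}|\lc|x|$, we have $|\ell^{(d)}/\ell^{(d)}(z_I)-1|\le1/2$ on $\Omega$, provided $\Omega$ is small. If also $f_J(x)\ne0$, then
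\[ \rho^{-d}|z_I-z_J|\lc|\ell^{(d-1)}(z_I)-\ell^{(d-1)}(z_J)|\lc\rho^{1-d}, \]
which leaves $O(1)$ choices of $J$.

Thus $|F_\rho|\lc\rho^{2D}$, and its support has measure $O(\rho^{-2Q})$. If $p>p_d$ then $\|F_\rho\|_{L^{p,r}}\to0$, contrary to \eqref{lower}. The sum of the $F_\rho$ over $n$ consecutive dyadic values of $\rho$ has $L^{p_d,r}$ norm $O(n^{1/r})$. So \eqref{lower} gives $n\lc n^{1/r}$, and $r\le1$.

$(ii)$ We may assume $s\ge1$, so that $L^{p_d,s}$ is normable. Take $|\widehat\phi|\ge1$ on a large ball. Then $|\widehat{f_I}\circ\gamma|\ge1$ on $I$ when $I$ is small. Given $n$, take $\rho$ small and choose disjoint squares, $4^{Di}$ of them of side $2^i\rho$ for each $i=1,\dots,n$. Let $f=\sum\pm|I|^{-D}f_I(\cdot-x_I)$, with independent random signs and with the $x_I$ chosen to make the supports disjoint. Then $|f|\lc1$, so $\|f\|_{L^{p_d,r}}\lc(n\rho^{-2D})^{1/p_d}$. The expectation of $|\widehat f\circ\gamma|$ is at least $\sum|I|^{-D}\chi_I$. The $L^{p_d,s}$ norm of this function is comparable to $n^{1/s}\rho^{-2D/p_d}$. Hence $s\ge p_d$.
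\end{proof}

\section{A lower bound for the Jacobian}\label{s-jac}

From now on we treat smooth curves in $\R^d$ and holomorphic curves in $\C^d$ together, with $d\la=|\tau|^{\kappa/D}d\mu$. A change of parameter multiplies $L_j$ by the derivative of the change to the power $j(j+1)/2$. Therefore the forms $h_j\,dt$ and the functions $\psi_j$ do not depend on the parameter.

Suppose that the $L_j$ have no zeros. Then $(\gamma',\dots,\gamma^{(d)})=UB$, where $U$ is lower triangular with unit diagonal and $B$ is upper triangular with $B_{jj}=L_j/L_{j-1}$. Let $u_1,\dots,u_d$ be the columns of $U$. For $j<d$ the derivative $u_j'$ is a combination of $u_1,\dots,u_{j+1}$ whose first $j$ entries vanish, so it is a multiple of $u_{j+1}$. Differentiating $\gamma^{(j)}=\sum_{i\le j}B_{ij}u_i$ shows that the multiple is $B_{j+1,j+1}/B_{jj}$. Thus
\begin{equation}\label{frame}
\gamma'=h_1u_1,\qquad u_j'=h_{j+1}u_{j+1}\quad(1\le j<d),\qquad u_d'=0.
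\end{equation}
Also $\tau=\prod h_j^{d+1-j}$. The entries $v_j=U_{j,j-1}$, $2\le j\le d$, satisfy $v_j'=h_j$, and $v_2=\gamma_2'/\gamma_1'$. If $v_2$ is used as the parameter, then $h_j=\psi_j$.

Fix $\eps=\eps(d)\in(0,1/2)$ small enough for Lemma \ref{l-jac} below.

\begin{defn}
An \emph{arc} is a curve $\gamma:\Omega\to\K^d$, where $\Omega$ is a bounded open interval or an open disc, together with nonzero constants $c_1,\dots,c_d$, $c_2=1$, such that
\[ v_2(t)=t,\qquad |h_j(t)/c_j-1|\le\eps\quad(1\le j\le d). \]
If $\K=\C$, we require $\gamma$ to be holomorphic and to satisfy these conditions on the doubled disc $2\Omega$. The \emph{type} of the arc is the $k\in\Z^d$ with $2^{k_j}\le|c_j|<2^{k_j+1}$.
\end{defn}

Dividing $\gamma_j$ by $2^{k_1+\dots+k_j}$ turns an arc of type $k$ into one of type $0$. Integrating \eqref{frame} along segments gives
\begin{equation}\label{taylor}
\gamma(t)-\gamma(t_0)=\sum_{j=1}^dc_1\cdots c_j\frac{(t-t_0)^j}{j!}\,(1+O(\eps))\,u_j(t_0)
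\end{equation}
with scalar error terms, and also
\begin{equation}\label{bilip}
|v_j(t)-v_j(t_0)|\ge2^{k_j-1}|t-t_0|.
\end{equation}
Let $V(t_1,\dots,t_d)=\prod_{i<j}(t_j-t_i)$ and $\Phi(t_1,\dots,t_d)=\sum\gamma(t_i)$.

\begin{lemma}\label{l-jac}
For an arc of type $0$ we have $|\det(\gamma'(t_1),\dots,\gamma'(t_d))|\approx|V|$ on $\Omega^d$. Where $V\ne0$, the value of $\Phi$ determines $t_1,\dots,t_d$ up to order.
\end{lemma}

\begin{proof}
{\sl The complex case.} Let $\Omega=B(t_0,\rho)$. By \eqref{taylor}, an affine map whose determinant has modulus comparable to $\rho^{-D}$ takes $\gamma(t_0+\rho s)$ to a curve $\widetilde\gamma(s)=\gamma_\circ(s)+O(\eps)$, $|s|<2$. By Newton's identities, $\Phi_\circ(s)=\sum\gamma_\circ(s_i)$ identifies unordered $d$-tuples with points of $\C^d$. Hence $\sum\widetilde\gamma(s_i)=\Psi(\Phi_\circ(s))$ for a map $\Psi$ on the open set $\Phi_\circ(\{|s_i|<2\})$. Writing the sum as a contour integral shows that $\Psi$ is holomorphic, and $\Psi-\mathrm{id}=O(\eps)$. By Cauchy's estimates, $\Psi-\mathrm{id}$ has derivative and Lipschitz constant $O(\eps)$ on the compact set $\Phi_\circ(\{|s_i|\le1\})$. So $\Psi$ is injective there, with Jacobian $1+O(\eps)$. The Jacobian of $\Phi_\circ$ is a constant multiple of $V(s)$, and both claims follow by rescaling.

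{\sl The real case.} This argument is known; see \cite{DM,DW}. After changing signs of coordinates, all $h_j$ are positive and comparable to $1$. Let $J^\gamma_m=\det(\gamma_i'(t_j))_{i,j\le m}$, and write $u_1=(1,\sigma)$. The curve $\sigma$ satisfies \eqref{frame} with $h_2,\dots,h_d$, and
\[ J^\gamma_m=\prod_{i=1}^mh_1(t_i)\int_{t_1}^{t_2}\cdots\int_{t_{m-1}}^{t_m}J^\sigma_{m-1}(s_1,\dots,s_{m-1})\,ds_{m-1}\cdots ds_1. \]
By induction, $J_m^\gamma\approx\prod_{i<j\le m}(t_j-t_i)$ for $t_1<\dots<t_m$.

Suppose that $\Phi(t)=\Phi(s)$ for two different increasing $d$-tuples. The integer-valued function $\nu(u)=\#\{i:t_i>u\}-\#\{i:s_i>u\}$ has compact support, is not zero almost everywhere, and satisfies $\int\nu\gamma'=0$. Its total variation is at most $2d$. So $\Omega$ splits into $m\le d$ consecutive intervals, on each of which $\nu$ has one sign and nonzero integral. The integrals of $|\nu|\gamma'$ over these intervals are linearly dependent. But the determinant of their first $m$ coordinates is an integral of $J_m^\gamma\prod|\nu(t_i)|$, which is positive. This is a contradiction.
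\end{proof}

The real Jacobian of $\Phi$ is therefore comparable to $|V|^\kappa$. For an arc of type $0$, a change of variables and Plancherel's theorem give
\begin{equation}\label{planch}
\int_{\K^d}\Big|\int_{\Omega^d}e^{ix\cdot\Phi(t)}H(t)\,dt\Big|^2dx\lc\int_{\Omega^d}|H(t)|^2|V(t)|^{-\kappa}dt.
\end{equation}

\section{Level sets for a single arc}\label{s-level}

Consider an arc of type $k$. A \emph{marked cube} is a dyadic cube $I$ with a chosen point $t_I\in I\cap\Omega$. If $I$ has side $\rho$, put
\begin{equation}\label{box}
\begin{gathered}
r_j=2^{k_j}\rho,\qquad b_j=r_1\cdots r_j,\qquad A_I=U(t_I)\diag(b_1,\dots,b_d),\\
T_I=\{x\in\K^d:|A_I^Tx|\le1\}.
\end{gathered}
\end{equation}
We call $T_I$ the \emph{dual box} of $I$. By \eqref{taylor},
\begin{equation}\label{inbox}
|A_I^{-1}(\gamma(t)-\gamma(t_I))|\lc1,\qquad t\in I\cap\Omega.
\end{equation}

\begin{proposition}\label{p-level}
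Let $E$ be the extension operator of an arc. Let $\alpha>0$, $f\in L^Q(\la)$ and $\Lambda=\alpha^{-Q}\|f\|_{L^Q(\la)}^Q$.

$(i)$ We have $|\{|Ef|>\alpha\}|\lc\Lambda$.

$(ii)$ For each $R\ge1$ there is a finite family of disjoint marked cubes $I$, of side at most $\diam\Omega$ and with $\sum|T_I|\lc\Lambda$, such that the following holds. Apart from a set of measure $O(\Lambda/R)$, the set $\{|Ef|>\alpha\}$ is covered by taking $O(R^{Q+2d})$ translates of each $T_I$.
\end{proposition}

We need two lemmas. Two cubes \emph{touch} if their closures meet; in particular each cube touches itself. The side of $I$ is denoted by $\ell(I)$.

\begin{lemma}\label{l-part}
Let $g\in L^Q(\K)$ be nonzero with bounded support, and let $\beta>0$. There is a locally finite partition $\mathcal P$ of $\K$ into dyadic cubes such that

$(a)$ $|I|^D\int_I|g|^Q\le\beta^Q$, and hence $\int_I|g|\le\beta$, for $I\in\mathcal P$;

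$(b)$ $\sum_{I\in\mathcal P}|I|^{-D}\lc\beta^{-Q}\|g\|_Q^Q$;

$(c)$ each $I\in\mathcal P$ touches at most $16$ cubes of $\mathcal P$, and has distance at least $\ell(I)/2$ from the others.
\end{lemma}

\begin{proof}
Call a dyadic cube $I$ heavy if $|I|^D\int_{3I}|g|^Q>\beta^Q$, and light otherwise. All sufficiently small cubes are light, subcubes of light cubes are light, and every cube has a heavy ancestor. Let $\mathcal P$ consist of the maximal light cubes. Then $(a)$ holds, the second part by H\"older's inequality.

Let $I\in\mathcal P$. A dyadic cube $J$ of side $\ell(I)/2$ that touches $I$ satisfies $3J\subset3I$. So it is light and lies in a member of $\mathcal P$. There are at most $16$ such $J$, and they cover the open $\ell(I)/2$-neighborhood of $I$. This gives $(c)$.

The parent of a member of $\mathcal P$ is heavy, so for $(b)$ it suffices to sum over heavy cubes. There are finitely many of each size. Go through them in order of increasing size, and select $J$ if $3J$ is disjoint from the triples of the cubes already selected. For every heavy $I$ there is a selected $J$ with $|J|\le|I|$ and $3I\cap3J\ne\emptyset$. A given $J$ serves $O(1)$ cubes of each size. Hence
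\[ \sum_{I\text{ heavy}}|I|^{-D}\lc\sum_{J\text{ selected}}|J|^{-D}\le\beta^{-Q}\sum_{J\text{ selected}}\int_{3J}|g|^Q\le\beta^{-Q}\|g\|_Q^Q.\qedhere \]
\end{proof}

Let $\mathcal G$ be the set of $d$-tuples of cubes of $\mathcal P$, no two of which touch.

\begin{lemma}\label{l-alg}
There is $c=c(d)>0$ with the following property. Let $(a_I)_{I\in\mathcal P}$ be a finitely supported sequence with $|\sum a_I|>\alpha$ and $\max|a_I|\le c\alpha$. Then
\[ \Big|\sum_{\mathcal G}a_{I_1}\cdots a_{I_d}\Big|^2+\sum_{\mathcal G}|a_{I_1}\cdots a_{I_d}|^2\gc\alpha^{2d}. \]
\end{lemma}

\begin{proof}
Put $s=|\sum a_I|$ and $S=(\sum|a_I|^2)^{1/2}$, and let $\eta=\eta(d)$ be small.

Suppose first that $S\le\eta s$. Write the indicator function of $\mathcal G$ as $\prod_{i<j}(1-\chi_{\{I_i\text{ touches }I_j\}})$ and expand. The terms are indexed by graphs on $\{1,\dots,d\}$, and each of the resulting sums factors over the components of its graph. An isolated vertex contributes $\sum a_I$. By $(c)$, a component with $m\ge2$ vertices contributes $O(\sum|a_I|^m)=O(S^m)$. Therefore
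\[ \Big|\sum_{\mathcal G}a_{I_1}\cdots a_{I_d}\Big|\ge s^d(1-C\eta^2)\ge\alpha^d/2. \]

Now suppose that $S>\eta s$, and choose $I_1,\dots,I_d$ in turn. At each step at most $16d$ cubes are excluded. Their share of $S^2$ is at most $16dc^2\alpha^2$, which is less than $S^2/2$ if $c$ is small. So the second sum is at least $(S^2/2)^d\gc\alpha^{2d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-level}]
The diagonal map that reduces the arc to type $0$ also transforms $\alpha$ by a constant factor, and then multiplies $\Lambda$, the $|T_I|$ and the measure of the level set by a common factor. So we assume that the type is $0$. Then $|T_I|\approx|I|^{-D}$, and $g=f|\tau|^{\kappa/D}\chi_\Omega$ satisfies $|g|\approx|f|$ on $\Omega$. We may assume that the level set is not empty.

Apply Lemma \ref{l-part} with some $\beta>0$. Put $F_I=E(f\chi_I)$ and
\[ \mathcal E=\{x:|Ef(x)|>\alpha,\ \max_I|F_I(x)|\le c\alpha\}. \]

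{\sl An $L^2$ estimate.} Let $W$ be the union of the sets $I_1\times\dots\times I_d$ over $\mathcal G$. Apply Lemma \ref{l-alg} with $a_I=F_I(x)$ and integrate over $\mathcal E$. Use \eqref{planch} on $W$ for the first term, and on each product of cubes for the second. This gives
\[ \alpha^{2d}|\mathcal E|\lc\int_W\prod_i|g(t_i)|^2\,|V(t)|^{-\kappa}dt. \]
By the inequality of the arithmetic and geometric means,
\[ |V(t)|^{-\kappa}\le\sum_i\prod_{j\ne i}|t_i-t_j|^{-\kappa d/2}. \]
Let $\varphi=\sum_{\mathcal P}|I|^{-1}\chi_I$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Since $d>2$, for $t\in I$ we have
\[ \int_{|s-t|\ge\ell(I)/2}|g(s)|^2|s-t|^{-\kappa d/2}d\mu(s)\lc\varphi(t)^{d/2-1}\mathcal M(|g|^2)(t). \]
Note that $(d-1)(d/2-1)=Q-2d$. By $(c)$, H\"older's inequality and the maximal theorem,
\[ \alpha^{2d}|\mathcal E|\lc\int|g|^2\,\mathcal M(|g|^2)^{d-1}\varphi^{Q-2d}d\mu\lc\|g\|_Q^{2d}\|\varphi\|_Q^{Q-2d}. \]
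By $(b)$ we have $\|\varphi\|_Q\lc\|g\|_Q/\beta$. Therefore
\begin{equation}\label{broad}
|\mathcal E|\lc(\alpha/\beta)^{Q-2d}\Lambda.
\end{equation}

{\sl Proof of $(i)$.} Take $\beta=c\alpha$. Then $|F_I|\le c\alpha$ everywhere by $(a)$, so $\mathcal E$ is the whole level set.

{\sl Proof of $(ii)$.} Take $\beta=R\alpha$. Since $Q-2d\ge1$, \eqref{broad} gives $|\mathcal E|\lc\Lambda/R$. Mark the cubes of $\mathcal P$ that meet $\Omega$. By $(b)$, $\sum|T_I|\lc\Lambda$. It remains to cover each set $\{|F_I|>c\alpha\}$. By \eqref{inbox} and $(a)$,
\[ \big||F_I(x)|-|F_I(y)|\big|\lc R\alpha\,|A_I^T(x-y)|. \]
Choose a maximal collection of points $x_\nu$ of this set with $x_\nu-x_{\nu'}\notin T_I$ for $\nu\ne\nu'$. The sets $x_\nu+T_I$ cover it. For small $c'$, the sets $x_\nu+c'R^{-1}T_I$ are disjoint and lie in $\{|F_I|>c\alpha/2\}$. By $(i)$ and $(a)$ the last set has measure $O(R^Q|T_I|)$. So there are $O(R^{Q+2d})$ points.

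Finally, $O(1)$ of the marked cubes have side greater than $\diam\Omega$. Replace each by the largest dyadic subcube that contains $t_I$ and has side at most $\diam\Omega$. This enlarges $T_I$. The new boxes have measure $O(|\Omega|^{-D})$, which is $O(\Lambda)$ because $\alpha<\|g\|_1\le|\Omega|^{D/Q}\|g\|_Q$.
\end{proof}

\section{Overlap of the dual boxes}\label{s-box}

\begin{defn}
A \emph{chain} is a family of arcs of the same type, indexed by distinct integers $m$, whose parameter sets satisfy
\[ \Omega_m\subset\{t:2^{m-2}\le|t-a|\le2^{m+2}\} \]
for some $a\in\K$. An \emph{admissible family} for a chain consists of finitely many marked cubes, each assigned to one arc. The cubes assigned to the $m$th arc must be distinct and have side at most $\diam\Omega_m$.
\end{defn}

A single arc is a chain, since we may take $m$ large and $a$ far away. No relation is assumed between the positions of the arcs in $\K^d$.

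Let $I$ and $J$ be marked cubes for two arcs of types $k$ and $l$. In this section primes indicate the quantities belonging to $J$ and its arc. Put $A=A_I^{-1}A_J$. Let $m^*$ be the largest modulus of a minor of $A$, the empty minor $1$ included, and define
\[ Z=Z(I,J)=m^*|\det A|^{-1/2}. \]
The set $\{x:|x|\le2,\ |A^Tx|\le2\}$ has measure $O((m^*)^{-\kappa})$. To see this, integrate first in the variables that correspond to the rows of the largest minor. If $T_I\cap(y+T_J)$ is not empty, then it has a translate inside $2T_I\cap2T_J$. Since $|T_I|/|T_J|=|\det A|^\kappa$, we obtain
\begin{equation}\label{two}
\sup_y|T_I\cap(y+T_J)|\lc|T_I|^{1/2}|T_J|^{1/2}Z^{-\kappa}.
\end{equation}

The matrix $A$ is lower triangular, with diagonal entries $x_j=b_j'/b_j$. Put $x_0=1$ and
\[ X_j=\max(x_j,1/x_j)^{1/2},\qquad X=\prod_{j=1}^dX_j,\qquad y_j=\frac{|v_j'(t_J)-v_j(t_I)|}{(r_jr_j')^{1/2}}. \]
Here $v_j'$ is the function $v_j$ of the second arc. From \eqref{box} we find
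\begin{equation}\label{entries}
r_j'/r_j=x_j/x_{j-1},\qquad |A_{j,j-1}|=y_j(x_{j-1}x_j)^{1/2}.
\end{equation}
Note that $r_2=\rho$ and $y_2=|t_J-t_I|(\rho\rho')^{-1/2}$.

\begin{lemma}\label{l-minors}
We have
\begin{equation}\label{minors}
Z\ge X,\qquad Z\ge\frac{Xy_j}{X_{j-1}X_j}\ge y_j\quad(j=2,3),\qquad y_2y_3\le2XZ.
\end{equation}
Moreover $Z\ge2^{|k-l|/4}$. If the arcs are the members $m$ and $m'$ of one chain and the cubes are admissible, then $Z\gc2^{|m-m'|/2}$.
\end{lemma}

\begin{proof}
The principal minor on the indices with $x_i>1$ gives $Z\ge X$. Let $S$ be the set of $i\notin\{j-1,j\}$ with $x_i>1$. The minor with rows $S\cup\{j\}$ and columns $S\cup\{j-1\}$ is triangular and equals $A_{j,j-1}\prod_Sx_i$. This gives the second inequality.

For the third, let $S$ be the set of $i\ge4$ with $x_i>1$, and write
\[ A_{21}A_{32}=(A_{21}A_{32}-A_{22}A_{31})+x_2A_{31}. \]
After multiplication by $\prod_Sx_i$, both the bracket and $A_{31}$ become minors of $A$. Hence $|A_{21}A_{32}|\prod_Sx_i\le(1+x_2)m^*$. By \eqref{entries} this implies $y_2y_3\le(x_2^{1/2}+x_2^{-1/2})Z\le2XZ$.

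Each ratio $r_j'/r_j$ lies in $[X^{-2},X^2]$, and $2^{l_j-k_j}=(r_j'/r_j)(r_2/r_2')$. So $2^{|k-l|}\le X^4\le Z^4$. For the last claim we may assume $m'\ge m+5$. Then $|t_J-t_I|\ge2^{m'-3}$, $\rho\le2^{m+3}$ and $\rho'\le2^{m'+3}$, so $Z\ge y_2\gc2^{(m'-m)/2}$.
\end{proof}

\begin{proposition}\label{p-overlap}
Let $\mathcal I$ and $\mathcal J$ be admissible families for two chains. Suppose that $Z(I,J)\ge Z_0\ge1$ for all $I\in\mathcal I$ and $J\in\mathcal J$. Then
\[ \sum_{I,J}\sup_y|T_I\cap(y+T_J)|\lc Z_0^{-1/6}\Big(\sum_I|T_I|+\sum_J|T_J|\Big). \]
\end{proposition}

\begin{proof}
For $Y\ge1$ let $\mathbf M_Y$ be the matrix whose $(I,J)$ entry is $1$ if $Z(I,J)\le Y$, and $0$ otherwise. We will show that its norm on $\ell^2$ satisfies
\begin{equation}\label{MY}
\|\mathbf M_Y\|\lc Y^{\kappa-1/6}.
\end{equation}
Summing over dyadic $Y\ge Z_0$ then shows that the matrix $(Z^{-\kappa})$ has norm $O(Z_0^{-1/6})$, and the proposition follows from \eqref{two}.

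We first bound the block of $\mathbf M_Y$ in which the sides $\rho$ and $\rho'$ are fixed. This fixes the $x_j$ and $X$, and the block vanishes unless $X\le Y$. We use Schur's test: the square of the norm is at most the largest row sum times the largest column sum.

{\sl Step 1. Counting cubes.} Fix $I$, and consider the $J$ with $Z(I,J)\le Y$. Since $y_2\le Y$, we have $|t_J-t_I|\le YX\rho'\le Y^2\rho'$. Let $a'$ be the center of the second chain. Admissibility gives $|t_J-a'|\ge\rho'/32$. So the numbers $|t_J-a'|$ agree up to a factor $O(Y^2)$, and these $J$ belong to $O(\log2Y)$ arcs.

Within one arc, \eqref{bilip} shows that the condition $y_j\le w$ confines $t_J$ to a set of diameter $O(w(r_j/r_j')^{1/2}\rho')$. Therefore, for $j=2,3$,
\begin{equation}\label{count}
\#\{J:Z\le Y,\ y_j\le w\}\lc\log(2Y)\big(1+w(x_{j-1}/x_j)^{1/2}\big)^\kappa.
\end{equation}
The same bound holds for the number of $I$ when $J$ is fixed, with each $x_i$ replaced by $1/x_i$.

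{\sl Step 2. A bound that gains in $X$.} By \eqref{minors} we may take $w=YX_{j-1}X_j/X$ in \eqref{count}. Write $s^+=\max(1,s)$. Up to a factor $O(\log(2Y)(Y/X)^\kappa)$, the row and column sums are then at most $R_j^\kappa$ and $C_j^\kappa$, where
\[ R_j=x_{j-1}^+\,(1/x_j)^+,\qquad C_j=(1/x_{j-1})^+\,x_j^+,\qquad j=2,3. \]
We have $R_2C_2=X_1^2X_2^2$ and $R_3C_3=X_2^2X_3^2$. Also $R_2C_3\le X_1^2X_3^2$ if $x_2\ge1$, and $R_3C_2\le X_1^2X_3^2$ if $x_2\le1$. The least of these three bounds is at most their geometric mean, which is at most $X^{4/3}$. So the block has norm
\begin{equation}\label{b1}
O\big(\log(2Y)\,(YX^{-1/3})^\kappa\big).
\end{equation}

{\sl Step 3. A bound that gains in $Y$.} If $Z\le Y$, then \eqref{minors} gives $y_j\le w=(2XY)^{1/2}$ for $j=2$ or $j=3$. We treat the two possibilities separately. Since $w\ge X$, both numbers $w(x_{j-1}/x_j)^{\pm1/2}$ are at least $1$. By \eqref{count} the block has norm
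\begin{equation}\label{b2}
O\big(\log(2Y)\,(XY)^{\kappa/2}\big).
\end{equation}

The geometric mean of \eqref{b1} and \eqref{b2} with weights $3/5$ and $2/5$ is $O(Y^{4\kappa/5}\log2Y)$. A block vanishes unless $Y^{-2}\le\rho'/\rho\le Y^2$. So only $O(\log2Y)$ diagonals of blocks occur, and $\|\mathbf M_Y\|\lc Y^{4\kappa/5}(\log2Y)^2$. This implies \eqref{MY}.
\end{proof}

\section{Summation over chains}\label{s-sum}

\begin{theorem}\label{t-chain}
Let $\mathcal A$ be a family of arcs that can be arranged in chains, with at most $M$ chains of each type. Then
\[ \sum_{\gamma\in\mathcal A}\int|\widehat f\circ\gamma|^{p_d}\,d\la_\gamma\lc M\|f\|_{L^{p_d,1}}^{p_d}. \]
\end{theorem}

\begin{proof}
Splitting $\mathcal A$ into $M$ subfamilies, we may assume that $M=1$. We may also assume that $\mathcal A$ is finite. Let $E_{k,m}$ be the extension operator of the $m$th arc in the chain of type $k$. Given functions $f_{k,m}$ on the arcs, put
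\[ F_{k,m}=|E_{k,m}f_{k,m}|,\quad F_k=\max_mF_{k,m},\quad n_{k,m}=\|f_{k,m}\|_{L^Q(\la)}^Q,\quad n_k=\sum_mn_{k,m}. \]
By duality it suffices to prove that
\begin{equation}\label{goal}
\Big|\Big\{\sum_{k,m}F_{k,m}>\alpha\Big\}\Big|\lc\alpha^{-Q}\sum_kn_k.
\end{equation}

{\sl Intersections of level sets.} There is $\delta=\delta(d)>0$ such that for all $\alpha>0$
\begin{align}
|\{\min(F_k,F_l)>\alpha\}|&\lc2^{-\delta|k-l|}\alpha^{-Q}(n_k+n_l),\label{i1}\\
|\{\min(F_{k,m},F_{k,m'})>\alpha\}|&\lc2^{-\delta|m-m'|}\alpha^{-Q}(n_{k,m}+n_{k,m'}).\label{i2}
\end{align}
To prove \eqref{i1}, apply Proposition \ref{p-level}$(ii)$ to every arc of the two chains, with the same $R$. The cubes obtained form two admissible families. By Proposition \ref{p-overlap}, the left side of \eqref{i1} is at most
\[ C\big(R^{-1}+R^{2Q+4d}Z_0^{-1/6}\big)\alpha^{-Q}(n_k+n_l). \]
Lemma \ref{l-minors} allows $Z_0=2^{|k-l|/4}$, and we take $R$ to be a small positive power of $Z_0$. For \eqref{i2} we regard the two arcs as two chains and use the last statement of Lemma \ref{l-minors}.

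{\sl A pointwise alternative.} Put $\alpha_n=c_0\alpha(1+n)^{-d-2}$, where $c_0$ is so small that $\sum_{\nu\in\Z^{d+1}}\alpha_{|\nu|}\le\alpha$. Fix $x$ in the set in \eqref{goal}. Choose $k$ to maximize $F_k(x)$, and for each $l$ choose $m_l$ to maximize $F_{l,m}(x)$. There must be a pair $(l,m)$ with
\[ F_{l,m}(x)>\alpha_n,\qquad n=\max(|k-l|,|m-m_l|). \]
If $n=|k-l|$, then $\min(F_k,F_l)(x)>\alpha_{|k-l|}$. Otherwise $\min(F_{l,m},F_{l,m_l})(x)>\alpha_{|m-m_l|}$. Thus the set in \eqref{goal} lies in
\[ \bigcup_{k,l}\{\min(F_k,F_l)>\alpha_{|k-l|}\}\ \cup\bigcup_{l,m,m'}\{\min(F_{l,m},F_{l,m'})>\alpha_{|m-m'|}\}. \]
The exponential decay in \eqref{i1} and \eqref{i2} absorbs the factors $(1+n)^{(d+2)Q}$, and summing gives \eqref{goal}.
\end{proof}

The measure $\la$ does not depend on the parameter. Hence \eqref{end} holds with $C=C_dM^{1/p_d}$ for any curve that is covered, up to a null set, by a family as in Theorem \ref{t-chain}. Now use the measure $\la/M$ and interpolate with the trivial $L^1\to L^\infty$ bound by the real method. This gives $L^p\to L^{q,p}\subset L^q$ bounds, that is, \eqref{pq} with $C=C_{d,p}M^{1/q}$.

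\section{Proof of Theorems \ref{t-poly} and \ref{t-alg}}\label{s-alg}

Theorem \ref{t-poly} follows from Theorem \ref{t-alg} on the Riemann sphere. So let $\gamma$ be as in Theorem \ref{t-alg}, defined on the surface $\mathcal S$. We may assume that $\tau\not\equiv0$. Then the $\gamma_j'$ are linearly independent, so no $L_j$ vanishes identically. We will cover all but countably many points of $\mathcal S$ by arcs that form $O(N+\gen)$ chains of each type.

\medskip
{\sl Step 1. Counting zeros and poles.} The expression $L_j\,(dz)^{j(j+1)/2}$ is a meromorphic differential of weight $j(j+1)/2$ on $\mathcal S$. At a pole of $\gamma$ of order $n$ it has a pole of order at most $(d+D)n$, and it has no other poles. The number of its zeros minus the number of its poles is $j(j+1)(\gen-1)$. So it has $O(N+\gen)$ zeros and poles, counted with multiplicity.

Let $t=\gamma_2'/\gamma_1'$. This is a nonconstant meromorphic function on $\mathcal S$, with $dt=h_2\,dz$. By \eqref{hj}, the form $dt$ and the functions $\psi_j$ have $O(N+\gen)$ zeros and poles. Hence $t$ and each nonconstant $\psi_j$ take every value $O(N+\gen)$ times.

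Fix $k\in\Z^d$ for which the set
\[ G_k=\{p\in\mathcal S:2^{k_j}\le|\psi_j(p)|<2^{k_j+1},\ 1\le j\le d\} \]
is not empty. Let $\Sigma$ be the set of points at which $t$ is finite and at least one of the following holds: $t=0$; $dt=0$; $\gamma$ has a pole; $\psi_j\in\{0,\infty,2^{k_j+2}\}$ for some $j$. A constant $\psi_j$ takes none of these three values, because $G_k$ is not empty. If $e(\zeta)$ is the local degree of $t$ at $\zeta$, it follows that
\begin{equation}\label{angles}
\sum_{\zeta\in\Sigma}e(\zeta)\lc N+\gen.
\end{equation}

{\sl Step 2. Rays.} Let $n=n(d)$ be a large integer. For $\zeta\in\Sigma$, consider the $n$ rays in $\C$ that start at $t(\zeta)$ and have directions $e^{2\pi i\nu/n}$. Each has $e(\zeta)$ lifts by $t$ starting at $\zeta$. We continue each lift until it meets $\Sigma$ again, if it does. The continuation is unique, because $\Sigma$ contains all critical points of $t$ with finite value. By \eqref{angles} there are $O(N+\gen)$ lifted rays.

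\medskip
{\sl Step 3. The arc through a point.} Let $p\in G_k\setminus\Sigma$ with $t(p)\ne\infty$. Let $B=B(t(p),r)$ be the largest disc on which $t$ has a holomorphic right inverse $\varphi$ with $\varphi(t(p))=p$ and $\varphi(B)\cap\Sigma=\emptyset$. We have $0<r\le|t(p)|$, since $\Sigma$ contains all zeros of $t$.

As $t$ is a finite branched covering, $\varphi$ extends continuously to $\overline B$. If no boundary value were in $\Sigma$, then $\varphi$ would extend to a larger disc avoiding $\Sigma$. So there is $a\in\partial B$ with $\zeta=\varphi(a)\in\Sigma$, and $a=t(\zeta)$.

The functions $2^{-k_j}\psi_j\circ\varphi$ omit the values $0$, $4$ and $\infty$ on $B$. At the center their moduli lie in $[1,2)$. By Montel's theorem, the holomorphic functions on the unit disc that omit $0$ and $4$ form a normal family. Hence there is $\eta=\eta(d)\in(0,1)$ such that
\begin{equation}\label{montel}
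|\psi_j\circ\varphi/\psi_j(p)-1|\le\eps\quad\text{on }B(t(p),\eta r),\qquad1\le j\le d.
\end{equation}

For large $n$ we can choose integers $\nu$ and $s$ so that the point $b=a+2^{s/n}e^{2\pi i\nu/n}$ satisfies $|b-t(p)|\le4r/n$. Let $\Omega=B(b,5|b-a|/n)$. For large $n$ we have
\[ t(p)\in\Omega,\qquad 2\Omega\subset B(t(p),15r/n)\subset B(t(p),\eta r). \]
By \eqref{montel}, the curve $\gamma\circ\varphi$ on $\Omega$ is an arc of type $k$, with constants $c_j=\psi_j(p)$. The set $\varphi(\Omega)$ contains $p$.

\medskip
{\sl Step 4. Forming the chains.} The segment $(a,b]$ lies in $B$. So $\varphi$ maps it onto an initial part of one of the lifted rays from $\zeta$. That lifted ray and the integer $s$ determine $\Omega$ and $\varphi(b)$, and hence they determine $\varphi$ on $2\Omega$. Keep one arc for each pair, consisting of a lifted ray and an integer $s$, that arises from some $p$. These arcs cover all but finitely many points of $G_k$.

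Write $s=nm+s_0$ with $0\le s_0<n$. Then $2^m\le|b-a|<2^{m+1}$, so $\Omega$ lies in the annulus $2^{m-2}\le|t-a|\le2^{m+2}$. Thus the arcs with a given lifted ray and a given $s_0$ form a chain, and we have $O(N+\gen)$ chains of type $k$.

The sets $G_k$ cover $\mathcal S$, apart from the zeros and poles of the $\psi_j$. Theorem \ref{t-chain} and the remarks after it complete the proof. \qed

\section{Proof of Theorems \ref{t-mon} and \ref{t-real}}\label{s-last}

For these theorems it is enough to use chains that consist of a single arc.

\begin{proof}[Proof of Theorem \ref{t-mon}]
We may assume that the $a_j$ are distinct and nonzero, since otherwise $\tau\equiv0$. Permute the coordinates so that $|a_1|=\max|a_j|$, and use the parameter $s=a_1\log z$. With $\sigma_j=a_j/a_1\in[-1,1]$ and $\sigma_0=0$, the curve becomes $(e^{\sigma_1s},\dots,e^{\sigma_ds})$ on the strip $|\im s|<\theta|a_1|$. Up to nonzero constant factors,
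\[ t=\gamma_2'/\gamma_1'=e^{(\sigma_2-1)s},\qquad \psi_j=e^{(\sigma_j-\sigma_{j-1}-\sigma_2+1)s}. \]
All exponents are bounded by $4$ in absolute value, and the exponent of $\psi_1$ is $2-\sigma_2\ge1$.

Let $\eta=\eta(d)$ be small. Cover the strip by discs $B(s_0,\eta)$ whose centers lie in $O(1+\theta|a_1|)$ horizontal rows of the lattice $\eta(\Z+i\Z)$. On $B(s_0,10\eta)$, the functions $t'/t'(s_0)$ and $\psi_j/\psi_j(s_0)$ equal $1+O(\eta)$. So $t$ is injective there, and the curve over $\Omega=B(t(s_0),2\eta|t'(s_0)|)$ is an arc with $c_j=\psi_j(s_0)$. This arc covers $B(s_0,\eta)$. Along a row, $|\psi_1(s_0)|$ grows by a factor of at least $e^\eta$ at each step. Hence each row contributes $O(1)$ arcs of each type, and Theorem \ref{t-chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-real}]
For the first statement it suffices to prove the estimate on a compact subinterval of one of the $M$ intervals, with a constant $C_d$. Since $v_2'=h_2\ne0$, we may take $t=v_2$ as the parameter. Each $\psi_j$ is monotone and of one sign. So for $\nu\in\Z^d$ the set
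\[ \{t:\nu_j\eps/2\le\log|\psi_j(t)|<(\nu_j+1)\eps/2,\ 1\le j\le d\} \]
is an interval, possibly degenerate. If its interior is not empty, the curve over it is an arc. There are $O(1)$ such arcs of each type, and Theorem \ref{t-chain} applies.

Finally, let the components of $\gamma$ be rational of degree at most $N$, with $\tau\not\equiv0$. The $L_j$ and $\psi_j'$ are rational functions of degree $O(N)$, and no $L_j$ vanishes identically. Remove from $\R$ the poles of $\gamma$, the zeros of the $L_j$, and the zeros of those $\psi_j'$ that are not identically zero. This leaves $M=O(N)$ intervals of the required kind.
\end{proof}

\end{document}
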